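# A short proof of the classification of thick tensor ideals for $\mathfrak{gl}(m|n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boe, Kujawa and Nakano classified the thick tensor ideals in the stable category of finite-dimensional $\mathfrak{gl}(m|n)$-modules and computed its Balmer spectrum. We give a short proof of their theorem, based on two Koszul complexes and on the fact that a closed orbit of a reductive group has reductive stabilizers. The proof needs no Bousfield localization, no detection or splitting theorem, no geometric induction and no information about simple modules. Its two main steps hold for every classical Lie superalgebra.

## 1. Introduction

### 1.1. The theorem

We work over $\mathbb C$. A finite-dimensional Lie superalgebra $\mathfrak g=\mathfrak g_{\bar0}\oplus\mathfrak g_{\bar1}$ is *classical* if $\mathfrak g_{\bar0}$ is the Lie algebra of a connected reductive group $G_0$ and its action on $\mathfrak g_{\bar1}$ integrates to $G_0$. Let $\mathcal F$ be the category of finite-dimensional $\mathfrak g$-supermodules with a compatible rational action of $G_0$, with even morphisms. Its stable category $\operatorname{Stab}\mathcal F$ is tensor triangulated. We write $\langle L\rangle$ for the thick tensor ideal generated by $L$.

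For $x\in\mathfrak g_{\bar1}$ put $x^2=\frac12[x,x]$. The Jacobi identity gives $[x^2,x]=0$. Call $x$ *homological* if $x^2$ is semisimple, and let $\mathfrak g^{\rm hom}$ be the set of such $x$. For homological $x$, let $M_x$ be the homology of $x$ on $M^{x^2}=\ker(x^2|_M)$. This is the Duflo–Serganova functor [DS, GHSS]. Put
$$\operatorname{supp}M=\{x\in\mathfrak g^{\rm hom}: M_x\ne0\}\cup\{0\}.$$

Now let $\mathfrak g=\mathfrak{gl}(m|n)$ and $G_0=GL_m\times GL_n$, where without loss of generality $m\le n$. The odd part of the *detecting subalgebra* is
$$\mathfrak f_{\bar1}=\Big\{\sum_{i=1}^m \big(s_i\,e_{i,m+i}+t_i\,e_{m+i,i}\big): s_i,t_i\in\mathbb C\Big\}.$$
Let $N$ be its normalizer in $G_0$, and put $\mathcal V(M)=\operatorname{supp}M\cap\mathfrak f_{\bar1}$. This is the cone over the rank variety used in [BKN].

The space $X=N\text{-}\operatorname{Proj}S^\bullet(\mathfrak f_{\bar1}^*)$ consists of the homogeneous $N$-prime ideals $\bigcap_{g\in N}g\mathfrak p$, for $\mathfrak p\in\operatorname{Proj}S^\bullet(\mathfrak f_{\bar1}^*)$, with the quotient topology. By the Nullstellensatz it has the following description, in which all cones contain $0$.

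- The points of $X$ are the closed $N$-stable cones $C\neq\{0\}$ in $\mathfrak f_{\bar1}$ that are *$N$-irreducible*, that is, not a union of two smaller closed $N$-stable cones.
- The closed subsets of $X$ are the sets $[W]=\{C\in X:C\subseteq W\}$, where $W$ is a closed $N$-stable cone.

**Main Theorem** ([BKN, Theorems 5.2.1 and 5.2.2]). *Let $\mathfrak g=\mathfrak{gl}(m|n)$.*

1. *The maps $\mathcal I\mapsto\bigcup_{M\in\mathcal I}[\mathcal V(M)]$ and $S\mapsto\{M:[\mathcal V(M)]\subseteq S\}$ are inverse bijections between the thick tensor ideals of $\operatorname{Stab}\mathcal F$ and the specialization closed subsets of $X$.*
2. *The map $C\mapsto\mathcal P_C=\{M:C\not\subseteq\mathcal V(M)\}$ is a homeomorphism from $X$ onto the Balmer spectrum $\operatorname{Spc}(\operatorname{Stab}\mathcal F)$.*

### 1.2. Earlier proofs

The theorem has two halves.

*Generation* says that $\mathcal V(M)\subseteq\mathcal V(L)$ implies $M\in\langle L\rangle$. In [BKN, §§2–5] its proof uses Bousfield localization, supports of infinite-dimensional modules over transcendental field extensions, and the detection theorem of Lehrer, Nakano and Zhang [LNZ]. Hamil and Nakano [HN] gave a second approach. It uses stratification for the detecting subalgebra, homological residue fields, and the splitting theorem of Serganova and Sherman [SS], which rests on volumes of supergrassmannians.

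*Realization* says that every closed $N$-stable cone is some $\mathcal V(M)$. In [BKN, §§6–7] its proof uses geometric induction, a super Borel–Weil–Bott theorem, several spectral sequences, the varieties of the simple modules and a case analysis. The later papers [HN, Ha] take realization as a hypothesis, and for $\mathfrak{gl}(m|n)$ it is supplied by [BKN].

### 1.3. What is new

We prove both halves directly, from the following two results.

**Theorem A.** *Let $\mathfrak g$ be classical and let $Z\subseteq\mathfrak g_{\bar1}$ be a closed $G_0$-stable cone. There is $M_Z\in\mathcal F$ with $\operatorname{supp}M_Z=Z\cap\mathfrak g^{\rm hom}$.*

**Theorem B.** *Let $\mathfrak g$ be classical and $M,L\in\mathcal F$. If $\operatorname{supp}M\subseteq\operatorname{supp}L$, then $M\in\langle L\rangle$.*

The Main Theorem follows from these by linear algebra and one Schur functor. To my knowledge the proofs are new, and so are the two statements in this generality. I make no priority claim for the case $L=0$ of Theorem B. That case is a projectivity criterion, and such criteria are proved by other means in [SS, SV] and announced in [SSV].

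Several ideas are borrowed.

- The complex of §3 is a variant of the standard relative resolution and of the correspondence of [BGG].
- Proving generation by showing that a map built from $L^*\otimes L$ vanishes goes back to the nilpotence arguments of Hopkins and Neeman [Ho, Ne].
- Lemma 2 is modelled on the acyclicity of a nowhere vanishing odd vector field [Sh, Lemma 3.2]. The new point is that on a closed orbit the square of the odd element is automatically semisimple wherever this is needed.
- Torus-stable primes are also the starting point of [BKN, §7.1].

Besides textbook material (PBW, Koszul homology, complete reducibility), we use three standard facts.

**(F1)** $\mathcal F$ is a Frobenius category [BKN2, Proposition 2.2.2]. Hence $\mathcal F\to\operatorname{Stab}\mathcal F$ extends to an exact functor $D^b(\mathcal F)\to\operatorname{Stab}\mathcal F$ [KV, Ri].

**(F2)** If a reductive group acts on an affine variety, the stabilizer of a point with closed orbit is reductive [Ma].

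**(F3)** The Schur functor $S_\lambda$ kills $\mathbb C^{a|b}$ if and only if the diagram of $\lambda$ has a box in row $a+1$ and column $b+1$ [BR; De, Corollaire 1.9].

## 2. Preliminaries

In §§2–4, $\mathfrak g$ is any classical Lie superalgebra.

Let $\Pi=\mathbb C^{0|1}\otimes-$ be the parity shift. It preserves projectives and every thick tensor ideal. An *odd $\mathfrak g$-map* is an odd linear map that supercommutes with $\mathfrak g$. Our differentials and homotopies are odd $\mathfrak g$-maps. Applying $\Pi^j$ in degree $j$ turns them into ordinary differentials and homotopies in $\mathcal F$.

We recall the elementary properties of $M_x$ for homological $x$. The functor $M\mapsto M^{x^2}$ is exact, since $x^2$ acts semisimply.

**(D1)** Under $x$, the module $M$ is a direct sum of homogeneous lines killed by $x$ and of planes with a homogeneous basis $v,xv$. To see this, treat each eigenspace of $x^2$ separately. The lines give a basis of $M_x$.

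**(D2)** $M_x=0$ if and only if $xw+wx=1$ for some odd $w\in\operatorname{End}M$. Indeed, on a plane as in (D1) take $w(v)=0$ and $w(xv)=v$. Conversely, any such $w$ commutes with $x^2$ and is a contracting homotopy. Here and below, $\operatorname{End}$ means all linear endomorphisms.

**(D3)** $M\mapsto M_x$ is a linear symmetric monoidal functor to super vector spaces. This is the Künneth formula, together with one observation: on the tensor product of the eigenspaces of $x^2$ with eigenvalues $c\ne0$ and $-c$, the operator $(x\otimes1)/2c$ is a contracting homotopy. In particular the functor commutes with duals and with Schur functors.

**(D4)** If the functor kills two terms of a short exact sequence, it kills the third, by the long exact homology sequence.

Fix a basis $(b_i)$ of $\mathfrak g_{\bar1}$, with dual basis $(\xi_i)$. We regard $\mathfrak g_{\bar1}$ as an ordinary affine space, so the $\xi_i$ are even, commuting coordinates.

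## 3. Proof of Theorem A

Let $Z\subseteq\mathfrak g_{\bar1}$ be a closed $G_0$-stable cone. The dual $\mathbb C[Z]_j^*$ of the degree $j$ part of its coordinate ring is a purely even $G_0$-module. It is spanned by the functionals $z^{(j)}$ of evaluation at points $z\in Z$. Put
$$P_j=U(\mathfrak g)\otimes_{U(\mathfrak g_{\bar0})}\mathbb C[Z]_j^*\qquad(j\ge0).$$
These modules are projective in $\mathcal F$ by Frobenius reciprocity. Let $\xi_i$ act on $\mathbb C[Z]^*$ by the transpose of multiplication, and define
$$\partial(u\otimes f)=(-1)^{|u|}\sum_i ub_i\otimes\xi_if.$$
This is a well-defined odd $\mathfrak g$-map $P_j\to P_{j-1}$, because $\sum b_i\otimes\xi_i$ is $G_0$-invariant. Explicitly,
$$\partial(u\otimes z^{(j)})=(-1)^{|u|}\,uz\otimes z^{(j-1)}.$$
Since $[z^2,z]=0$, the element $z^2\in\mathfrak g_{\bar0}$ kills every $z^{(j)}$. Hence $\partial^2=0$. Call this complex $P(Z)$. The augmentation $\epsilon:P_0\to\mathbb C$ kills $\partial P_1$.

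For homological $x$ we have $(x-\partial)^2=x^2$. So $x-\partial$ is a differential on $\prod_jP_j^{x^2}$.

**Lemma 1.**

1. *$P(Z)$ is exact in all large degrees, and $P(\mathfrak g_{\bar1})$ is a projective resolution of $\mathbb C$.*
2. *If $x$ is homological and $x\notin Z$, then $x-\partial$ is exact on $\prod_jP_j^{x^2}$.*
3. *If $x\neq0$ is homological and $Q$ is projective, then $Q_x=0$.*

*Proof.* Let $x$ be homological. The PBW filtration on $\prod_jP_j$ is finite, with associated graded space $\Lambda(\mathfrak g_{\bar1})\otimes\mathbb C[Z]^*$. The operator $x-\partial$ raises the filtration degree by at most one. On the associated graded space it induces
$$\sum_i(b_i\wedge-)\otimes(\xi_i(x)-\xi_i).$$
This is the dual of the Koszul complex of $\mathbb C[Z]$ on the elements $\xi_i(x)-\xi_i$.

The projection onto $\prod_jP_j^{x^2}$ along the image of $x^2$ preserves the filtration and commutes with $x-\partial$. Passing to an associated graded complex cannot decrease the dimension of homology. Therefore
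$$\dim H\Big(\prod_jP_j^{x^2},\,x-\partial\Big)\le\dim H_*^{\rm Koszul}\big(\xi_i(x)-\xi_i;\ \mathbb C[Z]\big).$$
The Koszul homology is a finitely generated $\mathbb C[Z]$-module killed by all $\xi_i(x)-\xi_i$. So it is finite-dimensional, and it is zero if $x\notin Z$. It is one-dimensional if $Z=\mathfrak g_{\bar1}$.

This proves (2), and taking $x=0$ proves (1). For $Z=\{0\}$, part (2) says that $(P_0)_x=0$ when $x\ne0$. Every projective $Q$ is a summand of $P_0\otimes Q$, so (3) follows from (D3). ∎

*Proof of Theorem A.* Choose $k\geq 0$ such that $P(Z)$ is exact in degrees greater than $k$, and put
$$M_Z=P_k/\partial P_{k+1}.$$
Let $x\ne0$ be homological. For the rest of this proof write $P_j$ for $P_j^{x^2}$. By Lemma 1(3), $x$ is exact on each $P_j$.

*Suppose $x\notin Z$.* Represent a class in $(M_Z)_x$ by $w_k\in P_k$, so that $xw_k=\partial w_{k+1}$ for some $w_{k+1}$. We extend this pair to a sequence $w=(w_j)$ with
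$$xw_j=\partial w_{j+1}\quad\text{for all }j\ge0.\tag{1}$$
If (1) holds for one $j$, then $\partial(xw_{j+1})=0$ and $x(\partial w_j)=0$. So exactness of $\partial$ above degree $k$ lets us continue upwards, and exactness of $x$ lets us continue downwards.

Now (1) says $(x-\partial)w=0$. By Lemma 1(2), $w=(x-\partial)v$ for some $v$. Thus $w_k=xv_k-\partial v_{k+1}$, and the class is zero.

*Suppose $x\in Z$.* The elements $w_j=1\otimes x^{(j)}$ satisfy (1), so $w_k$ defines a class in $(M_Z)_x$. Assume this class is zero, that is, $w_k\in xP_k+\partial P_{k+1}$.

If $j\geq1$ and $w_j=xv+\partial v'$, then $xw_{j-1}=\partial w_j=-x\partial v$. Exactness of $x$ gives $w_{j-1}+\partial v\in xP_{j-1}$. By descending induction, $w_0\in xP_0+\partial P_1$. This is impossible, because $\epsilon$ kills $xP_0+\partial P_1$ and $\epsilon(w_0)=1$. So $(M_Z)_x\ne0$. ∎

## 4. Proof of Theorem B

Assume $\operatorname{supp}M\subseteq\operatorname{supp}L$. We may suppose that $M\neq0$ and, after adding a projective summand, that $L\ne0$.

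Put $E=\Pi(L^*\otimes L)$. Evaluation gives a nonzero odd $\mathfrak g$-map $\delta:E\to\mathbb C$. Extend it to an odd derivation of the supersymmetric algebra
$$K=\operatorname{Sym}E=S(E_{\bar0})\otimes\Lambda(E_{\bar1}).$$
Then $\delta^2=0$ and $\delta$ supercommutes with $\mathfrak g$, as one checks on generators. So $K$ is a complex with terms $K_j=\operatorname{Sym}^jE$. We have $K_0=\mathbb C$. For $j\ge1$ the module $K_j$ is a summand of $E^{\otimes j}$, so it lies in $\langle L\rangle$.

We shall show that the inclusion $M\to K_{\le k}\otimes M$ vanishes in $D^b(\mathcal F)$ for some $k$. The homotopy will come from the superalgebra
$$\mathcal A=\mathbb C[\mathfrak g_{\bar1}]\otimes K\otimes\operatorname{End}M$$
of polynomial maps $a:\mathfrak g_{\bar1}\to K\otimes\operatorname{End}M$. It has an odd $G_0$-equivariant derivation
$$(Da)(x)=(\delta-x)\cdot a(x).$$
We have $(D^2a)(x)=x^2\cdot a(x)$. If $a$ is $G_0$-invariant, then $a(x)$ is fixed by the stabilizer of $x$, whose Lie algebra contains $x^2$. Hence $D^2=0$ on $\mathcal A^{G_0}$.

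**Lemma 2.** *There is an odd $h\in\mathcal A^{G_0}$ with $Dh=1$.*

*Proof.* Let $Y$ be the affine space $\mathfrak g_{\bar1}\times(E_{\bar0})^*$, so that
$$\mathcal A=\mathbb C[Y]\otimes\Lambda(E_{\bar1})\otimes\operatorname{End}M.$$
The ideal $\mathfrak n$ generated by $E_{\bar1}$ is nilpotent. Write $\bar a$ for the class of $a$ modulo $\mathfrak n$. It is a polynomial map $Y\to\operatorname{End}M$. Since $D\,\mathbb C[Y]\subseteq\mathfrak n$, the map $a\mapsto\overline{Da}$ is $\mathbb C[Y]$-linear.

*Step 1. If $y=(x,p)\in Y$ has a closed orbit, there is an odd $a\in\mathcal A^{G_0}$ with $\overline{Da}(y)=1$.*

The stabilizer $H$ of $y$ is reductive by (F2). Extend $p$ to $E$ by zero on $E_{\bar1}$. Consider the $G_0$-submodule $F=E_{\bar1}\oplus(\operatorname{End}M)_{\bar1}$ of $\mathcal A$. The map $a\mapsto\overline{Da}(y)$ restricts to the $H$-equivariant linear map
$$\phi:F\to\operatorname{End}M,\qquad \phi(e+w)=\big(\delta(e)-p(xe)\big)\cdot1-(xw+wx).$$
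We claim that $1$ is in the image of $\phi$. The functionals $\delta$ and $p\circ x$ both vanish on $E_{\bar0}$. If they differ, a suitable $e\in E_{\bar 1}$ has $\phi(e)=1$.

Suppose instead that $\delta=p\circ x$. Then $x\ne0$, and $p\circ x^2=\delta\circ x=0$. Together with $[x^2,x]=0$, this shows that $x^2\in\operatorname{Lie}H$. Moreover $H$ fixes $x$, and hence fixes $x^2$. So $x^2$ is central in the Lie algebra of a reductive group, and is therefore semisimple. Thus **$x$ is homological**.

Now $\delta=p\circ x$ vanishes on $\ker x$, so the evaluation pairing $(L^*)_x\otimes L_x\to\mathbb C$ is zero. By (D3) this pairing is perfect, so $L_x=0$. The hypothesis gives $M_x=0$, and (D2) gives $w$ with $\phi(w)=1$. This proves the claim.

Since $H$ is reductive, there is $v\in F^H$ with $\phi(v)=1$. The formula $gy\mapsto gv$ defines an equivariant regular map $G_0y\to F$. The orbit is closed, so the restriction $\mathbb C[Y]\otimes F\to\mathbb C[G_0y]\otimes F$ is surjective. It remains surjective on $G_0$-invariants. Hence there is $a\in(\mathbb C[Y]\otimes F)^{G_0}\subseteq\mathcal A^{G_0}$ with value $v$ at $y$. By $\mathbb C[Y]$-linearity, $\overline{Da}(y)=\phi(v)=1$.

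*Step 2. There is an odd $a\in\mathcal A^{G_0}$ with $\overline{Da}=1$.*

Put $R=\mathbb C[Y]^{G_0}$ and
$$\mathcal U=\{\overline{Da}:a\in\mathcal A^{G_0}\text{ odd}\}.$$
This is an $R$-module. It is closed under products, because $Da\cdot Db=D(a\cdot Db)$. Each $u\in\mathcal U$ is an equivariant map $Y\to\operatorname{End}M$, so its characteristic polynomial has coefficients in $R$. By the Cayley–Hamilton theorem, $(\det u)\cdot1$ is an $R$-linear combination of positive powers of $u$. Thus the ideal
$$J=\{f\in R:f\cdot1\in\mathcal U\}$$
contains $\det u$ for every $u\in\mathcal U$.

By Step 1, the zero set of $J$ in $Y$ contains no closed orbit. That set is closed and $G_0$-stable, so it is empty. Hence $1\in J\,\mathbb C[Y]$. Projecting onto invariants gives $1\in J$, as required.

*Step 3.* For $a$ as in Step 2, the element $Da\in1+\mathfrak n$ is invertible. Its inverse is invariant and is killed by $D$. So $h=a\,(Da)^{-1}$ satisfies $Dh=1$. ∎

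*Proof of Theorem B.* Let $h_j$ be the component of $h$ in $\mathbb C[\mathfrak g_{\bar1}]_j\otimes K_{j+1}\otimes\operatorname{End}M$. Choose $k$ with $h_j=0$ for all $j\ge k$. Comparing components in $Dh=1$ gives
$$\delta h_0=1,\qquad \delta h_j(x)=x\cdot h_{j-1}(x)\quad(j\ge1).\tag{2}$$
Let $P=P(\mathfrak g_{\bar1})$ be the resolution of $\mathbb C$ from Lemma 1. Since the $h_j$ are equivariant, they define an odd $\mathfrak g$-map
$$\eta:P\to K_{\le k}\otimes\operatorname{End}M,\qquad \eta(u\otimes x^{(j)})=(-1)^{|u|}\,u\cdot h_j(x).$$
Evaluating on the generators $1\otimes x^{(j)}$ and using (2), we see that $\delta\eta+\eta\partial$ is the composite
$$P\xrightarrow{\ \epsilon\ }\mathbb C\xrightarrow{\ 1\ }K_{\le k}\otimes\operatorname{End}M.$$
Tensor with $M$ and apply the action map $\operatorname{End}M\otimes M\to M$. It follows that the composite
$$P\otimes M\to M\hookrightarrow K_{\le k}\otimes M$$
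is null-homotopic. The first arrow is a quasi-isomorphism, so the second is zero in $D^b(\mathcal F)$.

Therefore $M[1]$ is a direct summand of its cone, which is $(K_{\le k}/K_0)\otimes M$. This is a bounded complex with all terms in $\langle L\rangle$. Applying the functor of (F1) gives $M\in\langle L\rangle$. ∎

## 5. The case of $\mathfrak{gl}(m|n)$

From now on $\mathfrak g=\mathfrak{gl}(m|n)$ with $m\le n$. Let $\mathfrak f_{\bar0}$ be the span of the diagonal matrices $e_{ii}+e_{m+i,m+i}$ for $i\le m$. It commutes with $\mathfrak f_{\bar1}$ and contains $x^2$ for every $x\in\mathfrak f_{\bar1}$. In particular $\mathfrak f_{\bar1}\subseteq\mathfrak g^{\rm hom}$. The group $N$ contains the diagonal torus $T$ and the symmetric group $\Sigma_m$ permuting the pairs $(s_i,t_i)$.

**Proposition 3.** *Each $\mathcal V(M)$ is a closed $N$-stable cone. If $\mathcal V(M)\subseteq\mathcal V(L)$, then $M\in\langle L\rangle$.*

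*Proof.* Supports are $G_0$-stable cones, so $\mathcal V(M)$ is an $N$-stable cone.

Suppose $x\in\mathfrak f_{\bar1}$ and $M_x=0$. Choose $w$ as in (D2), and replace it by its component of weight zero for $\mathfrak f_{\bar0}$. For $z\in\mathfrak f_{\bar1}$, the operator $u=zw+wz$ commutes with $z$, because $w$ commutes with $z^2$. It is invertible for $z$ in a Zariski neighbourhood of $x$. There $wu^{-1}$ satisfies (D2) for $z$, so $M_z=0$. Hence $\mathcal V(M)$ is closed.

Next, apply (D1) to the natural module $\mathbb C^{m|n}$. It shows that every homological element is $G_0$-conjugate to an element of $\mathfrak f_{\bar1}$. Thus $\operatorname{supp}M=G_0\cdot\mathcal V(M)$, and the second assertion follows from Theorem B. ∎

**Proposition 4.** *Every closed $N$-stable cone $W\subseteq\mathfrak f_{\bar1}$ equals $\mathcal V(M)$ for some $M\in\mathcal F$.*

*Proof.* For $x=(s_i,t_i)\in\mathfrak f_{\bar1}$ put
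$$A(x)=\{i:s_i\ne0\},\quad B(x)=\{i:t_i\ne0\},\quad r(x)=|A(x)\cup B(x)|,\quad \mu(x)=(s_it_i)_i\in\mathbb C^m.$$
Direct sums realize finite unions. So it suffices to realize $\Sigma_mC$, where $C$ is an irreducible component of $W$. Such a component is a $T$-stable cone, since $T\times\mathbb C^\times$ is connected. Put
$$A=\bigcup_{x\in C}A(x),\qquad B=\bigcup_{x\in C}B(x),\qquad k=|A\cup B|,\qquad \Gamma=\overline{\mu(C)}\subseteq\mathbb C^m.$$

*Step 1: equations for $C$.* The ideal of $C$ in $\mathbb C[s_i,t_j: i\in A,\ j\in B]$ is prime, contains no variable, and is spanned by $T$-weight vectors. The weights of the $s_i$ are linearly independent, and $t_i$ has the weight opposite to $s_i$. So each weight vector is a monomial times a polynomial in the products $s_it_i$. By primality, the ideal is generated by polynomials in these products. Hence
$$C=\{x\in\mathfrak f_{\bar1}:A(x)\subseteq A,\ B(x)\subseteq B,\ \mu(x)\in\Gamma\}.\tag{3}$$

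*Step 2: equations for $\Sigma_mC$.* Write $x^+$ for the upper right $m\times n$ block of $x\in\mathfrak g_{\bar1}$, and $x^-$ for the lower left block. Let $Z\subseteq\mathfrak g_{\bar1}$ be defined by three conditions:

- $\operatorname{rank}x^+\le|A|$;
- $\operatorname{rank}x^-\le|B|$;
- the eigenvalues of $x^+x^-$, in some order, form a point of $\Gamma$.

This is a $G_0$-stable cone. It is closed, because the finite map $\mathbb C^m\to\mathbb C^m/\Sigma_m$ sends $\Gamma$ to a closed set. We claim that
$$\Sigma_mC=\{x\in Z\cap\mathfrak f_{\bar1}:r(x)\le k\}.\tag{4}$$

The inclusion $\subseteq$ is clear. Let $x$ lie in the right side. After a permutation we may assume $\mu(x)\in\Gamma$. The nonzero coordinates of $\mu(x)$ are indexed by $I=A(x)\cap B(x)$, so $I\subseteq A\cap B$. Let a prime denote removal of $I$ from a set. Then $A(x)'$ and $B(x)'$ are disjoint, and
$$|A(x)'|\le|A'|,\qquad|B(x)'|\le|B'|,\qquad|A(x)'|+|B(x)'|\le|A'\cup B'|.$$
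These inequalities let us choose disjoint subsets of $A'$ and $B'$ of sizes $|A(x)'|$ and $|B(x)'|$: use $A\setminus B$ and $B\setminus A$ first, and take the rest from $A'\cap B'$. So some permutation fixing $I$ pointwise moves $A(x)$ into $A$ and $B(x)$ into $B$. It does not change $\mu(x)$, so by (3) it moves $x$ into $C$. This proves (4).

*Step 3: the module.* For $x\in\mathfrak f_{\bar1}$ we have $(\mathbb C^{m|n})_x\cong\mathbb C^{m-r(x)\,|\,n-r(x)}$. Let $\lambda$ be the rectangle with $m-k$ rows and $n-k$ columns, which is empty if $k=m$. By (D3) and (F3),
$$\mathcal V\big(S_\lambda(\mathbb C^{m|n})\big)=\{x\in\mathfrak f_{\bar1}:r(x)\le k\}.$$
Theorem A, (D3) and (4) now give
$$\mathcal V\big(M_Z\otimes S_\lambda(\mathbb C^{m|n})\big)=\Sigma_mC.\qquad∎$$

## 6. Proof of the Main Theorem

What remains is the usual formal argument; compare [Ba, Theorem 5.2]. By Lemma 1(3), (D3) and (D4), $\mathcal V$ is well defined on $\operatorname{Stab}\mathcal F$ and invariant under the shift. It takes direct sums to unions and tensor products to intersections. In a triangle, the variety of each term lies in the union of the other two. Also $\mathcal V(0)=\{0\}$ and $\mathcal V(\mathbb C)=\mathfrak f_{\bar1}$. So the maps in the theorem are well defined, and each $\mathcal P_C$ is prime.

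(1) A specialization closed set $S$ is a union of closed sets. By Proposition 4 it is therefore the union of the sets $[\mathcal V(M)]$ that it contains.

Conversely, let $\mathcal I$ be a thick tensor ideal and suppose $[\mathcal V(M)]\subseteq\bigcup_{L\in\mathcal I}[\mathcal V(L)]$. Each of the finitely many $N$-irreducible components of $\mathcal V(M)$ lies in $\mathcal V(L_i)$ for some $L_i\in\mathcal I$. Then $\mathcal V(M)\subseteq\mathcal V(\bigoplus_iL_i)$, so $M\in\mathcal I$ by Proposition 3. The two maps are thus mutually inverse.

(2) By Proposition 4, $C$ is the smallest of the cones $\mathcal V(M)$ with $M\notin\mathcal P_C$. So the map is injective.

Let $\mathcal P$ be any prime. The cones $\mathcal V(M)$ with $M\notin\mathcal P$ form a nonempty family closed under finite intersections. By noetherianity it has a smallest member $C=\mathcal V(M_0)$, with $M_0\notin\mathcal P$. If $C\subseteq\mathcal V(M)$, then $M_0\in\langle M\rangle$ by Proposition 3. Therefore
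$$M\notin\mathcal P\iff C\subseteq\mathcal V(M).$$
Taking $M=0$ shows that $C\ne\{0\}$. Suppose $C$ is a union of two closed $N$-stable cones, and write them as $\mathcal V(M_1)$ and $\mathcal V(M_2)$. Then $M_1\oplus M_2\notin\mathcal P$, so some $M_i\notin\mathcal P$, and $C=\mathcal V(M_i)$. Thus $C\in X$ and $\mathcal P=\mathcal P_C$.

Finally, the sets $\{\mathcal P:M\notin\mathcal P\}$ form a basis of closed sets of the Balmer spectrum. They correspond to the sets $[\mathcal V(M)]$, which by Propositions 3 and 4 are exactly the closed subsets of $X$. So the bijection is a homeomorphism. ∎
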